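\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\HR}{{\cal H}_R}
\newcommand{\cH}{{\cal H}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pf}{\noindent{\it Proof:} }
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\title{Hochschild cocycles and free products:\\ a Stallings theorem for graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Hopf algebra of rooted trees $\HR$ of \cite{CK} comes with a grafting operator $B=B^+$, which satisfies
\begin{equation}\label{ck}
\Delta(B(x))=B(x)\otimes 1+(Id\otimes B)\Delta(x).
\end{equation}
The solutions of (\ref{ck}) are called Hochschild $1$-cocycles. They account for the locality of counterterms and for the Dyson--Schwinger equations (\cite{BK}). In \cite{Foissy}, Foissy used operators of natural growth, which are such cocycles, to show that the Lie algebra of rooted trees ${\cal L}^1$ is free and that $\HR$ is a shuffle Hopf algebra; see also \cite{Chapoton}. This raises the question of what a cocycle says about an arbitrary graded connected commutative Hopf algebra.

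Such a Hopf algebra is dual to an enveloping algebra $U(L)$, and the transpose of $B$ defines a class in $H^1(L,U(L))$. For groups, the meaning of the corresponding cohomology is well known. By Stallings' theorem \cite{Stallings}, a finitely generated torsion-free group $G$ with $H^1(G,\mathbb{Z}G)\neq 0$ is infinite cyclic or a free product. Dunwoody and Dicks \cite{Dunwoody,DD} attach an action on a tree to every cocycle with values in a free module.

Lie algebras do not act on trees, and the literal translation of Stallings' theorem is false. Feldman \cite{Feldman} gave a counterexample, and Kochloukova and Mart\'{\i}nez-P\'erez gave a graded one (\cite{KMP}, corollary 6.5). Subalgebras of a given splitting are studied in \cite{KMP,Blumer}, and the condition $H^1(L,U(L))\neq 0$ is studied under the name of depth one in \cite{BJ}. To our knowledge, no general theorem produces a splitting of a Lie algebra from a cocycle.

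We prove such a theorem for every positively graded Lie algebra $L$ with finite-dimensional components, over an algebraically closed field of characteristic zero. Finite generation is not assumed. Let $\varphi$ be a homogeneous cocycle with values in a free module. Call $m$ an eigenvalue of $\varphi$ if the subalgebra $L^m=\{a\in L \mid \varphi(a)=am\}$ is non-zero. Then (theorems \ref{free} and \ref{split}):
\begin{enumerate}
\item every graded subalgebra which meets all the $L^m$ trivially is free;
\item $L$ is the free product of a free Lie algebra and of subalgebras $P^m\supseteq L^m$, one for each eigenvalue $m$.
\end{enumerate}
So the $L^m$ play the part of the vertex stabilizers. We deduce that a Lie algebra of dimension at least $2$ is a free product if and only if it has a cocycle whose number of eigenvalues is not $1$. We also deduce that Stallings' theorem holds once a single further case is added to its conclusion (theorem \ref{stallings}). The freeness of ${\cal L}^1$ comes from a cocycle of degree $-1$ with no eigenvalue.

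We first study the algebra of functions on the affine space defined by $\varphi$. This is enough to prove freeness from a cocycle of negative degree. Cocycles of positive degree are much harder, and take up the next three sections. There we treat the Lie algebras which start in high degree, then those with finite-dimensional homology, and we reduce the general case to these two. Next we show that a cocycle of degree zero decomposes $L$ as a free product. The last two sections contain the splitting theorem and its consequences for Lie algebras and for Hopf algebras.

\section{Preliminaries}

The field $k$ is algebraically closed of characteristic zero. By a Lie algebra we mean a graded Lie algebra $L=\oplus_{i\geq 1}L_i$ with $\dim L_i<\infty$ for all $i$; there are no signs in the bracket. Subalgebras, ideals, free factors and modules are graded. We write $U=U(L)$, with coproduct $\Delta$, counit $\varepsilon$ and augmentation ideal $I$. The degree of $x$ is $|x|$. If $V$ is a graded space, $V(n)$ is defined by $V(n)_i=V_{n+i}$, and the graded dual $V^\vee$ by $(V^\vee)_i=(V_{-i})^*$.

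A module is {\it of finite type} if its components are finite-dimensional and vanish in sufficiently negative degrees. It is {\it locally finite} if it is a union of finite-dimensional submodules, that is, a comodule over $U^\vee$. A module which vanishes in large degrees is locally finite. We use the following classical facts (see \cite{MM,Weibel}).

\begin{description}
\item[\textnormal{a)}] $U$ is a domain, and $L$ is its space of primitive elements. If $S$ is a subalgebra, $U$ is a free $U(S)$-module. The tensor product of a free module with any module is free. In particular $U\otimes U$ is free on the elements $1\otimes b$, where $b$ runs over a homogeneous basis of $U$.

\item[\textnormal{b)}] Put $H_q(L)=H_q(L,k)$. The trivial module has a free resolution with terms $U\otimes H_q(L)$. So if $H_q(L)_{\leq w}=0$ and $M_{<0}=0$, then $H_q(L,M)_{\leq w}=0$. The Lie algebra $L$ is free if and only if $H_2(L)=0$. The space $H_q(L)_{\leq w}$ does not change when $L$ is replaced by the subalgebra generated by $L_{\leq w}$.

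\item[\textnormal{c)}] For $M$ locally finite, $H^q(L,M)$ will denote the cohomology of the graded complex $\Lambda^\bullet L^\vee\otimes M$. It has long exact sequences and commutes with directed limits. If $X$ is of finite type, then $H^q(L,X^\vee)=H_q(L,X)^\vee$.
\end{description}

\begin{defi}
\textnormal{Let $E$ be a module. A {\it cocycle} is a degree-preserving linear map $\varphi:L\to E$ such that $\varphi([a,b])=a\varphi(b)-b\varphi(a)$. For $m\in E_0$, we denote by $\varphi_m$ the cocycle $a\mapsto\varphi(a)-am$, and by $L^m$ its kernel, which is a subalgebra. We say that $m$ is an {\it eigenvalue} of $\varphi$ if $L^m\neq 0$, and that $\varphi$ is {\it inner} if $L^m=L$ for some $m$.}
\end{defi}

A cocycle extends uniquely to a module morphism $I\to E$, denoted by the same letter. A {\it cocycle $L\to U$ of degree $n$} is a cocycle with values in $U(n)$.

From now on, $F$ is a free module of finite type, $\varphi:L\to F$ is a cocycle, and $n\geq 1$ is an integer such that $F_i=0$ for $i<-n$. By a), restriction to a subalgebra $S$ gives data of the same kind, with $S^m=S\cap L^m$.

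\section{The affine space of a cocycle}

Let $E$ be a module of finite type and $\psi:L\to E$ a cocycle. We denote by $\cO(E,\psi)$ the algebra $\Sym(E^\vee)$, on which $a\in L$ acts by the derivation given by
$$(a\cdot f)(v)=f(\psi(a)-av),\qquad f\in E^\vee,\ v\in E.$$
The cocycle identity says that this is an action of $L$. It is locally finite, because $k\oplus E^\vee$ is a submodule which vanishes in large degrees. For $m\in E_0$, evaluation at $m$ is a morphism of graded algebras $\cO(E,\psi)\to k$ which commutes with the action of $\ker\psi_m$.

\begin{lem}\label{acyclic}
Let $M$ be a finite-dimensional module and $\cO=\cO(F,\varphi)$. The map $H^q(L,M)\to H^q(L,M\otimes\cO)$ is onto for $q=1$ and bijective for $q\geq 2$.
\end{lem}

\pf if $M'$ is finite-dimensional, $M'\otimes F^\vee$ is the dual of a free module of finite type, so its cohomology vanishes for $q\geq 1$. By passing to the limit, the same holds for $M'$ locally finite. The filtration of $\cO/k$ by the polynomial degree has quotients $\Sym^j(F^\vee)$, $j\geq 1$, with the linear action. In characteristic zero these are direct summands of $(F^\vee)^{\otimes j}$. Hence $H^q(L,M\otimes(\cO/k))=0$ for $q\geq 1$, and the long exact sequence gives the result.

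\begin{lem}\label{orbit}
Suppose that $E_{\leq 0}=0$, and let $K=\ker\psi$. If $H_q(K)_{\leq w}=0$, then $H^q(L,\cO(E,\psi))_i=0$ for all $i\geq -w$.
\end{lem}

\pf we have $\cO(E,\psi)=X^\vee$, where $X=\Sym(E)$ is of finite type and the pairing is given by differentiation at the origin. The action on $X$ is
$$a\cdot x=a_*(x)-\psi(a)x,$$
where $a_*$ is the derivation which extends the action of $a$ on $E$.

The space $\psi(L)$ is a $K$-submodule of $E$ isomorphic to $L/K$. Let $T=E/\psi(L)$, and let $X^j$ be the $L$-submodule generated by the $K$-module $\Sym^{\leq j}(E)$. The formula above shows that $\psi(L)\,\Sym^{j-1}(E)\subseteq X^{j-1}$. So there are surjections
$$U\otimes_{U(K)}\Sym^j(T)\longrightarrow X^j/X^{j-1},\qquad j\geq 0.$$
By the Poincar\'e--Birkhoff--Witt theorem, the direct sum of their sources has the Hilbert series of $\Sym(L/K)\otimes\Sym(T)$, which is that of $X$. So they are all bijective. Shapiro's lemma and b) give
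$$H_q(L,X^j/X^{j-1})_{\leq w}=H_q(K,\Sym^j(T))_{\leq w}=0.$$
Hence $H_q(L,X)_{\leq w}=0$, and we dualize.

\begin{prop}\label{negative}
Suppose that $F_{\leq 0}=0$, and let $K=\ker\varphi$. If $H_2(K)_{\leq w}=0$, then $H_2(L)_{\leq w}=0$.
\end{prop}

\pf by \ref{acyclic}, $H_2(L)^\vee=H^2(L,\cO(F,\varphi))$; apply \ref{orbit}.\\

{\it Example:} the transpose of $B^+$ is a cocycle ${\cal L}^1\to U({\cal L}^1)$ of degree $-1$. It is injective, since every tree is in the image of $B^+$. So $H_2({\cal L}^1)=0$, which is Foissy's theorem.

\section{Lie algebras which start in high degree}

Let $\alpha,\beta:L\to U$ be cocycles of any degrees. We extend them to $U$ by $\alpha(1)=\beta(1)=0$. Then $\alpha(av)=a\alpha(v)+\varepsilon(v)\alpha(a)$ for $a\in L$ and $v\in U$.

\begin{lem}\label{product}
The following map from $I$ to $U\otimes U$ is a module morphism:
$$\Psi=(\alpha\otimes Id)\Delta\beta+(Id\otimes\beta)\Delta\alpha-(\alpha\otimes\beta)\Delta.$$
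\end{lem}

\pf for $a\in L$ and $\omega\in U\otimes U$ we have
$$(\alpha\otimes Id)(\Delta(a)\omega)=\Delta(a)\,(\alpha\otimes Id)(\omega)+\alpha(a)\otimes(\varepsilon\otimes Id)(\omega),$$
and a symmetric formula for $Id\otimes\beta$. Let $u\in I$. For the three maps $\Theta$ which make up $\Psi$, the differences $\Theta(au)-\Delta(a)\Theta(u)$ are therefore
$$\alpha(a)\otimes\beta(u),\qquad \alpha(u)\otimes\beta(a),\qquad \alpha(a)\otimes\beta(u)+\alpha(u)\otimes\beta(a).$$
They cancel in $\Psi$.

\begin{prop}\label{gap}
Suppose that $L_i=0$ for $i\leq 2\cdot n!$ and that $\varphi$ has no eigenvalue. Then $L$ is free.
\end{prop}

\pf suppose that $H_2(L)_{\leq w}\neq 0$. Among the subalgebras $S$ generated by $S_{\leq w}$ and such that $H_2(S)_{\leq w}\neq 0$, choose one with $\dim S_{\leq w}$ minimal, and replace $L$ by it. Every proper subalgebra $K$ now satisfies $H_2(K)_{\leq w}=0$. By \ref{negative}, {\it every cocycle $L\to U$ of negative degree is zero}.

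Choose a homogeneous basis $(f_j)$ of $F$ and write $\varphi(a)=\sum_j\alpha_j(a)f_j$. The cocycle $\alpha_j$ has degree $-|f_j|$. So only finitely many $\alpha_j$ are non-zero, and their degrees lie in $\{0,\ldots,n\}$. We keep only these indices. Let ${\cal E}$ be the set of all cocycles $L\to U$ with degree in this range. We regard them as endomorphisms of $I$; the identity is one of them.\\

{\it First step: the elements of ${\cal E}$ commute.} Let $\alpha,\beta\in{\cal E}$, and expand the map $\Psi$ of \ref{product} in the basis $(1\otimes b)$ of a). Its coefficient on $1\otimes b$ is a cocycle of degree at most $2n-|b|$. This number is negative if $|b|>0$, because $L_i=0$ for $i\leq 2n$. So $\Psi=\Delta\chi$ for some cocycle $\chi$. Since $\varepsilon\alpha=\varepsilon\beta=0$, applying $Id\otimes\varepsilon$ gives $\chi=\alpha\beta$, and applying $\varepsilon\otimes Id$ gives $\chi=\beta\alpha$. We also obtain the following identity on $I$, which is the dual of a Nijenhuis relation:
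\begin{equation}\label{nij}
(\alpha\otimes\beta)\Delta=(\alpha\otimes Id)\Delta\beta+(Id\otimes\beta)\Delta\alpha-\Delta\alpha\beta.
\end{equation}

{\it Second step: the $\alpha_j$ of positive degree have a non-zero common kernel in $I$.} Suppose not. By the first step, $I$ is a graded module over the polynomial ring $Q$ whose variables are these $\alpha_j$. The submodule $QL_{\leq w}$ is finitely generated, and $Q_{>0}$ is not one of its associated primes. Put $d=n!$. The space $Q_d$ contains a power of each variable, so it lies in none of these finitely many primes. As $k$ is infinite, some $s\in Q_d$ is injective on $QL_{\leq w}$. We regard $s$ as a cocycle $L\to U(d)$. Its kernel $K$ satisfies $K_{\leq w}=0$.

Let $\cO=\cO(U(d),s)$. The counit $\varepsilon$ is an element of $\cO$ of degree $d$. It is invariant, because $s(L)\subseteq I$. So we have an exact sequence of modules
$$0\longrightarrow\cO(-d)\stackrel{\varepsilon}{\longrightarrow}\cO\longrightarrow\cO(I(d),s)\longrightarrow 0.$$
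The module $I(d)$ lies in positive degrees, and $H_1(K)_{\leq w}=0$. By \ref{orbit}, $H^1(L,\cO(I(d),s))_i=0$ for $i\geq -w$. Hence multiplication by $\varepsilon$ embeds $H^2(L,\cO)_i$ in $H^2(L,\cO)_{i+d}$ for all $i\geq -w$. But $H^2(L,\cO)=H_2(L)^\vee$ by \ref{acyclic}. This space is non-zero in some degree $i\geq -w$, and it is zero in positive degrees. This is a contradiction.\\

{\it Third step: $\varphi$ has an eigenvalue.} The $\alpha_j$ of degree $0$ commute and preserve the finite-dimensional components of this common kernel. So they have a common eigenvector in it, with eigenvalues $c_j$. Put $c_j=0$ when $\alpha_j$ has positive degree, and $\beta_j=\alpha_j-c_jId\in{\cal E}$ for all $j$. The common kernel $J\subseteq I$ of the $\beta_j$ is non-zero.

Let $u\in J$ be non-zero and homogeneous, of minimal degree. By (\ref{nij}), $(\beta_i\otimes\beta_j)\Delta(u)=0$ for all $i,j$. So $\Delta(u)-u\otimes 1-1\otimes u$ lies in $J\otimes I+I\otimes J$, which vanishes in degree $|u|$. Thus $u$ is primitive, so $u\in L$. We have $\varphi(u)=um$ with $m=\sum_jc_jf_j\in F_0$, against the hypothesis.

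\begin{cor}\label{finite}
Suppose that $L$ is finitely generated, and that there is an integer $N$ with $(L^m)_{>N}=0$ for all $m\in F_0$. Then $\oplus_qH_q(L)$ is finite-dimensional.
\end{cor}

\pf increase $N$ so that $N\geq 2\cdot n!$ and $L$ is generated by $L_{\leq N}$. By \ref{gap}, the ideal $S=L_{>N}$ is free. It is generated as an ideal by $S_{\leq 2N}$, so $H_1(S)$ is a finitely generated module over the noetherian algebra $U(L/S)$. Hence the spaces $H_p(L/S,H_q(S))$ are finite-dimensional. They vanish if $q\geq 2$ or $p>\dim L/S$. The Hochschild--Serre spectral sequence gives the result.

\section{Lie algebras with finite-dimensional homology}

In this section $\oplus_qH_q(L)$ is finite-dimensional. We fix $q_0$ and $w$ such that $H_q(L)_i=0$ whenever $q>q_0$ or $i>w$. A finite-dimensional module $M$ is an iterated extension of trivial modules. So $H^q(L,M)$ is finite-dimensional, it is zero for $q>q_0$, and $H^q(L,M)_0=0$ if $M_{\leq w}=0$.

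Let $\cO=\cO(F,\varphi)$, and let $\cA$ be the subalgebra generated by the finite-dimensional space $(F^\vee)_{\geq 0}$. It is stable under $L$. It is a noetherian ring graded by $\mathbb{N}$, and $\cA_0$ is the ring of polynomial functions on $F_0$. Moreover, $\cO$ is a free $\cA$-module.

An {\it $(\cA,L)$-module} is a graded $\cA$-module $E$ with a locally finite action of $L$, such that $a(fe)=(a\cdot f)e+f(ae)$. We put
$$h^q(E)=H^q(L,E\otimes_{\cA}\cO)_0.$$
A short exact sequence of $(\cA,L)$-modules gives a long exact sequence for the $h^q$, and $h^q=0$ for $q>q_0$. If $M$ is a finite-dimensional $L$-module, \ref{acyclic} says that the map
\begin{equation}\label{compare}
H^q(L,M)_0\longrightarrow h^q(M\otimes\cA)
\end{equation}
is onto for $q=1$ and bijective for $q\geq 2$.

\begin{lem}\label{truncate}
Let $E$ be an $(\cA,L)$-module which is finitely generated over $\cA$, and let $q\geq 1$. Then $h^q(E)$ is finite-dimensional, and $h^q(E)\to h^q(E/E_{>w})$ is bijective.
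\end{lem}

\pf choose a finite-dimensional $L$-submodule $M$ which generates $E$ over $\cA$. The kernel $E'$ of $M\otimes\cA\to E$ is finitely generated, and the sequence
$$h^q(M\otimes\cA)\longrightarrow h^q(E)\longrightarrow h^{q+1}(E')$$
is exact. By (\ref{compare}) and descending induction on $q$, $h^q(E)$ is finite-dimensional. If $E_{\leq w}=0$, then $M_{\leq w}=0$ and $E'_{\leq w}=0$, and the same induction gives $h^q(E)=0$. For general $E$, we apply this to the submodule $E_{>w}$ and use the long exact sequence.\\

We call an $(\cA,L)$-module {\it pure} if it is finitely generated over $\cA$ and concentrated in one degree. Both $L$ and $\cA_{>0}$ act on it by zero. So the pure modules of a given degree are just the finitely generated $\cA_0$-modules, and $h^q$ is an $\cA_0$-linear functor on them. The module $E/E_{>w}$ of \ref{truncate} has a finite filtration with pure quotients.

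\begin{prop}\label{dimension}
Let $r\geq 2$. If $H_q(L^m)=0$ for all $m\in F_0$ and all $q\geq r$, then $H_r(L)=0$. In particular, $L$ is free if $\varphi$ has no eigenvalue.
\end{prop}

\pf we show by descending induction that $h^q$ vanishes on pure modules for $q\geq r$. If $h^{q+1}$ vanishes on them, then $h^q$ is right exact on the pure modules of each degree. Let $E$ be pure, let $m\in F_0$, and let $\mathfrak{m}\subset\cA_0$ be the maximal ideal of $m$. Then
$$h^q(E)/\mathfrak{m}\,h^q(E)=h^q(E/\mathfrak{m}E).$$
The module $(E/\mathfrak{m}E)\otimes_{\cA}\cO$ is a direct sum of shifted copies of $\cO/(\mathfrak{m}+\cA_{>0})\cO$. This is the algebra of functions on $m+F_{>0}$, and translation by $m$ identifies it with $\cO(F_{>0},\varphi_m)$. By \ref{orbit}, its $H^q$ is zero. So the finite-dimensional $\cA_0$-module $h^q(E)$ has no simple quotient, and it is zero.

By \ref{truncate} and (\ref{compare}), $H^r(L,M)_0=0$ for every finite-dimensional $M$. Taking for $M$ the shifts of $k$, we get $H_r(L)=0$.

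\begin{prop}\label{interpolate}
Let $M$ be a finite-dimensional module and $\alpha\in H^1(L,M)_0$. Let $Z$ be a finite subset of $F_0$ and $(c_m)_{m\in Z}$ a family of scalars. There is a class $\beta\in H^1(L,M)_0$ such that $\beta$ and $c_m\alpha$ have the same restriction to $L^m$, for all $m\in Z$.
\end{prop}

\pf increase $w$ so that $M_{>w}=0$, and put $E=(M\otimes\cA)/(M\otimes\cA)_{>w}$. Let $E'$ be a subquotient of $E$. For $m\in F_0$, we denote by $E'_{(m)}$ its localization with respect to the elements $g\in\cA_0$ such that $g(m)\neq 0$. The action of $L$ extends to it by the rule
$$a(e/g)=(ae)/g-(a\cdot g)e/g^2.$$
This action is locally finite, since the degrees are bounded above. So localization is an exact functor with values in $(\cA,L)$-modules. Consider the natural maps
$$\lambda^q:h^q(E')\longrightarrow\bigoplus_{m\in Z}h^q(E'_{(m)}).$$

If $E'$ is pure, $h^q(E'_{(m)})$ is the localization at $m$ of the $\cA_0$-module $h^q(E')$, because $h^q$ commutes with directed limits. For $q\geq 1$ this module is finite-dimensional, so $\lambda^q$ is bijective as soon as $Z$ contains its support. We enlarge $Z$, choosing the new scalars arbitrarily, so that this holds for the finitely many non-zero quotients $E_{\geq i}/E_{>i}$ and for $1\leq q\leq q_0$.

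By the four lemmas, the property ``$\lambda^q$ is onto for $q\geq 1$ and injective for $q\geq 2$'' is preserved by extensions. So it holds for $E$. Together with (\ref{compare}) and \ref{truncate}, this shows that
$$H^1(L,M)_0\longrightarrow\bigoplus_{m\in Z}h^1(E_{(m)})$$
is onto. Choose $\beta$ whose image in $h^1(E_{(m)})$ is that of $c_m\alpha$, for all $m\in Z$.

Since $M_{>w}=0$, evaluation at $m$ defines a morphism of $L^m$-modules $E_{(m)}\otimes_{\cA}\cO\to M$. It is a left inverse of the natural map from $M$. So the restriction of $\beta-c_m\alpha$ to $L^m$ is zero.

\section{Freeness and separation in the general case}

We drop the hypothesis on the homology of $L$.

\begin{theo}\label{free}
Let $\varphi$ be a cocycle on $L$ with values in a free module $F$ of finite type. Let $S$ be a subalgebra such that $S\cap L^m=0$ for all $m\in F_0$. Then $S$ is a free Lie algebra.
\end{theo}

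\pf let $w\geq 1$ and let $S'$ be the subalgebra generated by $S_{\leq w}$. The restriction of $\varphi$ to $S'$ has no eigenvalue. By \ref{finite} the homology of $S'$ is finite-dimensional, so $S'$ is free by \ref{dimension}. Hence $H_2(S)_{\leq w}=H_2(S')_{\leq w}=0$ for all $w$.\\

The next result replaces $\varphi$ by a cocycle of degree zero which still separates the $L^m$. Its proof kills the high-degree parts of the $L^m$, by analogy with Dehn filling in group theory.

\begin{prop}\label{separate}
Let $(c_m)_{m\in F_0}$ be any family of scalars. There is a cocycle $\beta:L\to U$ of degree $0$ such that $\beta(a)=c_ma$ for all $m\in F_0$ and all $a\in L^m$.
\end{prop}

\pf fix $N\geq 2\cdot n!$. Let $M=I/I_{>N}$, and let $\alpha:L\to M$ be the canonical map, which is a cocycle. We first look for a cocycle $\beta:L\to M$ equal to $c_m\alpha$ on $L^m$, for $m$ in a finite set $Z$. The action on $M$ and the cocycles with values in $M$ factor through $L/L_{>N}$.

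Let $S$ be the subalgebra generated by $L_{\leq N}$. Call an ideal $J$ of $S$ admissible if $J\subseteq S_{>N}$ and $\varphi(J)\subseteq JF$. The sum $J$ of all admissible ideals is admissible. Put $\overline{S}=S/J$ and $\overline{F}=F/JF$. Then $\overline{F}$ is a free $U(\overline{S})$-module of finite type, with $\overline{F}_0=F_0$, and $\varphi$ induces a cocycle $\overline{S}\to\overline{F}$. The image of $S\cap L^m$ lies in $\overline{S}^{\,m}$.

We claim that $(\overline{S}^{\,m})_{>N}=0$ for all $m$. Let $a\in S$ be homogeneous, with $|a|>N$ and $\varphi(a)-am\in JF$. Let $J'$ be the ideal generated by $J$ and $a$. By the cocycle identity, $\{x\in J'\mid\varphi(x)\in J'F\}$ is an ideal. It contains $J$ and $a$. So $J'$ is admissible, and $a\in J$.

By \ref{finite}, we may apply \ref{interpolate} to $\overline{S}$. As $M_0=0$, there is no non-zero coboundary of degree $0$. So we obtain a cocycle $\overline{S}\to M$ which is equal to $c_m\alpha$ on $\overline{S}^{\,m}$ for $m\in Z$. Since $\overline{S}/\overline{S}_{>N}=L/L_{>N}$, it gives the required $\beta$.

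For each finite $Z$, the solutions form a non-empty affine subspace of a fixed finite-dimensional space. So the intersection $\Sigma_N$ of these subspaces over all $Z$ is not empty. The $\Sigma_N$ form an inverse system of non-empty finite-dimensional affine spaces. Their images in each $\Sigma_N$ stabilize, so the inverse limit is not empty. Any of its elements is a cocycle $L\to I$ with the stated property.

\section{Cocycles of degree zero}

The map $a\mapsto|a|a$ is a derivation of $L$, that is, a cocycle with values in the adjoint module. Its extension $\rho:I\to L$ is the Dynkin operator. If $\beta$ is a module endomorphism of $I$, the restriction of $\rho\beta$ to $L$ is again a derivation. We put $V=L/[L,L]=I/I^2$.

\begin{prop}\label{zero}
Let $\beta:I\to I$ be a module endomorphism of degree $0$. Then $L$ is the free product of subalgebras $P_c$, $c\in k$, such that:
\begin{enumerate}
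\item $P_c$ contains every $a\in L$ with $\beta(a)=ca$;
\item the image of $P_c$ in $V$ is the generalized eigenspace $V^c$ of $\beta$ for the eigenvalue $c$.
\end{enumerate}
\end{prop}

\pf $I$ is the direct sum of the generalized eigenspaces of $\beta$, which are submodules. Only countably many scalars $c$ occur; we put $P_c=0$ for the others. Choose scalars $\gamma_c$ which are linearly independent over $\mathbb{Q}$. Let $\beta_1$ be the module endomorphism which acts by $\gamma_c$ on the generalized eigenspace of $c$.\\

{\it The factors.} The derivation $D=\rho\beta_1$ of $L$ acts on $(V^c)_j$ by $j\gamma_c$. Lift $(V^c)_j$ to the corresponding generalized eigenspace of $D$ in $L_j$. These lifts generate $L$. So the generalized eigenspaces of $D$ define a multigrading of $L$ and $U$ by the finitely supported families $(j_c)$ of non-negative integers. The component of multidegree $(j_c)$ has eigenvalue $\sum j_c\gamma_c$ and degree $\sum j_c$.

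Let $P_c$ be the sum of the components of $L$ whose multidegree is supported at $c$. The $P_c$ are subalgebras, they generate $L$, and they satisfy the second assertion. If $a\in L$ is homogeneous and $\beta(a)=ca$, then $D(a)=|a|\gamma_ca$, so $a\in P_c$.

The augmentation ideal $I(P_c)$ of $U(P_c)$ is the sum of the components of $I$ supported at $c$. Hence $I(P_c)\cap I^2=I(P_c)^2$. Let $\beta_2$ be the component of $\beta_1$ which preserves the multidegree. It is a module endomorphism of $I$, it preserves $I(P_c)$, and it agrees with $\beta_1$ on $V$. So $\beta_2-\gamma_c$ sends $I(P_c)$ into $I(P_c)^2$. By linearity it sends $I(P_c)^j$ into $I(P_c)^{j+1}$. Thus it is nilpotent on each component of $I(P_c)$.\\

{\it The relations.} Let $P$ be the abstract free product of the $P_c$, with its multigrading. A cocycle on $P$ is the same as a family of cocycles on the $P_c$, so
$$I(P)=\bigoplus_cU(P)\otimes_{U(P_c)}I(P_c).$$
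Let $e_c$ be the projections of this sum, and let $\tilde{\beta}$ be the endomorphism given by $Id\otimes\beta_2$ on each summand. The summands are the generalized eigenspaces of $\tilde{\beta}$. So in each degree the $e_c$ are polynomials in $\tilde{\beta}$. The surjection $\pi:U(P)\to U$ satisfies $\pi\tilde{\beta}=\beta_2\pi$ on $I(P)$. Hence $\ker\pi$ is stable under the $e_c$.

Suppose that the kernel $R$ of $P\to L$ is non-zero. Let $r\in R$ be a non-zero element of multidegree $(j_c)$, with $d=\sum j_c$ minimal. The ideal $\ker\pi$ is generated by $R$, so its component of degree $d$ is $R_d$. Therefore $e_c(r)$ lies in $P$, and the Dynkin operator of $P$ gives $\rho e_c(r)=d\,e_c(r)$.

On the other hand, $\rho e_c$ restricts to the derivation of $P$ which multiplies by the degree on $P_c$ and is zero on the other factors. So $\rho e_c(r)=j_cr$, and $e_c(r)=(j_c/d)\,r$. As $e_c$ is idempotent, $j_c\in\{0,d\}$ for all $c$. Thus $r$ lies in a single factor $P_c$, on which $\pi$ is injective. This is a contradiction, and $P=L$.

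\section{The splitting theorem}

\begin{theo}\label{split}
Let $\varphi$ be a cocycle on $L$ with values in a free module of finite type. Then $L$ is the free product of a free Lie algebra $P^\infty$ and of subalgebras $P^m$, indexed by the eigenvalues $m$ of $\varphi$, such that:
\begin{enumerate}
\item $L^m\subseteq P^m$;
\item every subalgebra of $P^m$ which meets $L^m$ trivially is free.
\end{enumerate}
\end{theo}

\pf choose pairwise distinct scalars $c_m$, and apply \ref{zero} to the cocycle $\beta$ of \ref{separate}. For each eigenvalue $m$ put $P^m=P_{c_m}$, and let $P^\infty$ be the free product of the remaining factors. Then $L^m\subseteq P^m$. Distinct factors of a free product meet trivially. So $P^\infty$ meets every $L^m$ trivially, and so does any subalgebra of $P^m$ which meets $L^m$ trivially. These subalgebras are free by \ref{free}.\\

We say that $L$ {\it splits} if it is the free product of two non-zero subalgebras.

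\begin{cor}\label{criterion}
Suppose that $\dim L\geq 2$. Then $L$ splits if and only if there is a cocycle $L\to U$, of any degree, whose number of eigenvalues is not $1$.
\end{cor}

\pf if $L=L'*L''$, the cocycle which is the inclusion on $L'$ and zero on $L''$ has the eigenvalues $1$ and $0$. Conversely, if a cocycle has two distinct eigenvalues, then $L$ splits by \ref{split}. If it has none, then $L$ is free of rank at least $2$.

\begin{defi}
\textnormal{Let $K$ be a subalgebra with $0\neq K\neq L$. We say that $L$ is a {\it thickening} of $K$ if $K$ is the kernel of a cocycle $L\to U$, and if every subalgebra which meets $K$ trivially is free.}
\end{defi}

In this case the cocycle embeds the $K$-module $L/K$ in a free module. In particular $K$ is malnormal: if $b\in K$ is non-zero and $[b,a]\in K$, then $a\in K$.

We now write $H^1(L,U)$ for the ordinary cohomology, defined without reference to the grading. It is non-zero if and only if there is a homogeneous cocycle $L\to U$ which is not inner. Indeed, suppose that $L\neq 0$ and that the homogeneous components of an ordinary cocycle are the maps $a\mapsto am_i$. Evaluating at one non-zero homogeneous $a$ shows that almost all the $m_i$ vanish, so the cocycle is inner.

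\begin{theo}\label{stallings}
We have $H^1(L,U)\neq 0$ if and only if one of the following holds:
\begin{enumerate}
\item $L$ has dimension $1$;
\item $L$ splits;
\item $L$ is a thickening of a subalgebra.
\end{enumerate}
\end{theo}

\pf let $\varphi:L\to U$ be a homogeneous cocycle which is not inner, and suppose that the first two cases do not hold. By \ref{criterion}, $\varphi$ has exactly one eigenvalue $m$. The kernel $L^m$ of $\varphi_m$ is neither $0$ nor $L$, and $L$ is a thickening of it by \ref{free}.

Conversely, if $L=kx$, the cocycle $x\mapsto 1$ is not inner. In the other two cases there is a non-zero cocycle with a non-zero kernel. It is not inner, because $U$ is a domain.\\

{\it Example:} the third case is needed, as follows from \cite{KMP}. Here is a small instance. Let $L$ have generators $a,b,a',b'$ of degree $1$ and relations
$$[a,b]=0,\qquad [a,b']=[b,a'].$$
The formulas $\varphi(a)=\varphi(b)=0$, $\varphi(a')=a$, $\varphi(b')=b$ define a cocycle which is not inner. The space of relations $W\subset\Lambda^2L_1$ is spanned by $\omega_1=a\wedge b$ and $\omega_2=a\wedge b'-b\wedge a'$. If $L=L'*L''$ were a splitting, $W$ would be the direct sum of its intersections with $\Lambda^2L'_1$ and $\Lambda^2L''_1$. Since $\omega_2$ has rank $4$, both $L'_1$ and $L''_1$ would be planes, and $W$ would contain two independent decomposable elements. But $(\lambda\omega_1+\mu\omega_2)^2=\mu^2\omega_2^2$, so the only decomposable elements of $W$ are the multiples of $\omega_1$.\\

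For the following class of Lie algebras the third case can be omitted, and the statement is the same as for groups.

\begin{cor}
Suppose that $L$ is generated by subalgebras $S$ such that $H^1(S,U(S))=0$, for instance by abelian subalgebras of dimension $2$. Then, for every cocycle $\varphi:L\to F$, $L$ is the free product of the $L^m$. Hence $H^1(L,U)\neq 0$ if and only if $L$ splits.
\end{cor}

\pf expand the restriction of $\varphi$ to $S$ in a homogeneous basis of $F$ over $U(S)$. Its coefficients are inner, so those of negative degree are zero, and only finitely many remain. Hence $S$ lies in some $L^m$, and the $L^m$ generate $L$. Projecting $L$ onto each factor of \ref{split}, we get $P^m=L^m$ and $P^\infty=0$. In particular, a cocycle which is not inner has at least two eigenvalues.\\

{\it Remarks:}
\begin{enumerate}
\item Theorem \ref{free} holds over any field of characteristic zero, provided that its hypothesis is checked over the algebraic closure. Indeed $H_2$ commutes with extension of scalars.
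\item We do not classify the thickenings of a given Lie algebra by generators and relations. The grading is used throughout, and nothing is claimed for ungraded Lie algebras.
\end{enumerate}

\section{Hochschild cocycles of commutative Hopf algebras}

Let $\cH$ be a graded connected commutative Hopf algebra with finite-dimensional components, and let ${\cal M}$ be its augmentation ideal. By the Milnor--Moore theorem \cite{MM}, $\cH=U(L)^\vee$ with $L=({\cal M}/{\cal M}^2)^\vee$.

A homogeneous operator $B$ satisfies (\ref{ck}) if and only if its transpose satisfies $\varphi(uv)=\varphi(u)\varepsilon(v)+u\varphi(v)$. So the Hochschild cocycles which lower the degree by $n\in\mathbb{Z}$ correspond to the cocycles $L\to U$ of degree $n$. The inner cocycles correspond to the coboundaries
$$x\longmapsto(Id\otimes m)\Delta(x)-m(x)1,\qquad m\in(\cH_n)^*.$$

\begin{theo}
Let $B$ be a homogeneous Hochschild cocycle of $\cH$, of any degree. Suppose that for every coboundary $B'$ of the same degree, the image of $B-B'$ generates the algebra $\cH$. Then $\cH$ is isomorphic to a shuffle Hopf algebra.
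\end{theo}

\pf let $B'$ be the coboundary of $m$. The image of $B-B'$ lies in ${\cal M}$, and it spans ${\cal M}/{\cal M}^2$ by hypothesis. Its orthogonal in $L$ is $L^m$, so $L^m=0$. By \ref{free}, $L$ is free. Hence $U(L)$ is a tensor algebra on primitive generators, and its dual is a shuffle Hopf algebra.\\

In renormalization one asks for a cocycle which sends $1$ to a given primitive element (\cite{BK}). For $\HR$, the natural growth of \cite{Foissy} always provides one. In general the answer is as follows.

\begin{prop}
Let $p\in\cH$ be a non-zero homogeneous primitive element. There is a Hochschild cocycle $B$ with $B(1)=p$ if and only if $L$ is a free product $kx*P$, with $\langle x,p\rangle=1$ and $\langle P,p\rangle=0$.
\end{prop}

\pf $\Leftarrow$: take the transpose of the cocycle defined by $\varphi(x)=1$ and $\varphi(P)=0$.

\noindent $\Rightarrow$: replacing $B$ by one of its components, we may suppose it homogeneous. Its transpose $\varphi$ satisfies $\varepsilon\varphi=\langle\cdot,p\rangle$. As $p$ is primitive, it is a non-zero linear form on $V$. Choose $x\in L$ homogeneous with $\langle x,p\rangle=1$; then $\varphi(x)=1$. The map $u\mapsto\varphi(u)x$ is an idempotent endomorphism of $I$ of degree $0$. On $V$ it induces the projection onto $kx$ along $\ker p$. The decomposition $L=P_1*P_0$ of \ref{zero} is the required one.

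\end{document}
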